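\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{propB}{Proposition B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\gen}{{\mathsf g}}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\de}{\delta}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
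\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\End}{\underline{\operatorname{End}}}
\newcommand{\Hom}{\underline{\operatorname{Hom}}}

\title[Nilpotent endomorphisms and cuspidal functions]
{Nilpotent endomorphisms and cuspidal functions for square-zero extensions of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braverman, Kazhdan and Polishchuk proved that, on a length $2$ nilpotent extension of a curve over a
finite field, the cuspidal functions for $\GL_2$ of given level and determinant form a
finite-dimensional space and are characterized by Hecke-boundedness. We give a short proof of this
theorem, for any level, genus and characteristic. It rests on one application of Riemann--Roch, which
produces a twisted nilpotent endomorphism of every rank $2$ bundle with sufficiently unstable
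reduction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cuspidal functions on reduced and nonreduced curves}

By a theorem of Harder \cite{Harder}, cuspidal functions of a given level on a smooth projective curve
over a finite field are supported on a fixed set, finite modulo the center. Conversely, cuspidality can
be detected by finiteness under the Hecke algebra (see \cite[Prop.\ 8.23]{Laf}).

The study of automorphic functions for curves over local fields (see \cite{BK}) raises the same
questions for nilpotent extensions of curves over finite fields. For $\GL_2$ and extensions of length
$2$ they were answered by Braverman, Kazhdan and Polishchuk in \cite[Theorem C]{BKP}. More recently,
Wong \cite{Wong} extended the representation-theoretic part of \cite{BKP} to other groups. In
particular, for $\PGL_3$, in characteristic $>3$ and with nilradical of degree $0$, Wong showed that the
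unramified Hecke-finite functions are cuspidal and form a finite-dimensional space. Our purpose is to
give a short self-contained proof of \cite[Theorem C]{BKP}.

\subsection{Extensions of length $2$: adeles and vector bundles}

We work in the setting of \cite{BKP}. Fix a smooth projective geometrically connected curve $\ov C$ of
genus $\gen$ over a finite field $k$, and a {\it special nilpotent extension $C$ of length $2$}. This
means that $C$ is a scheme of finite type with $C_{\rm red}=\ov C$, whose nilradical $\NN$ has square
zero and is a line bundle on $\ov C$. The scheme $C$ need not be defined over $k$. A bar always stands
for reduction modulo $\NN$. For a vector bundle $V$ on $C$ we put $\deg V=\deg\ov V$; there is an exact
sequence
\begin{equation}\label{red-eq}
0\to \NN\ot\ov V\to V\to \ov V\to 0.
\end{equation}

Let $F$ be the local ring of $C$ at the generic point, and $\OO_p$ the completed local ring at a closed
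point $p$. A lift $\pi\in\OO_{C,p}$ of a uniformizer of $\ov C$ at $p$ is a nonzerodivisor. The Cartier
divisors defined by such lifts are called {\it simple divisors} at $p$. Put $F_p=\OO_p[\pi^{-1}]$ and
$\OO=\prod_p\OO_p$, and let $\A$ be the restricted product of the $F_p$ with respect to the $\OO_p$.

As on a reduced curve, $g\in\GL_r(\A)$ defines a vector bundle $V(g)$ with generic stalk $F^r$ and
completed stalks $g_p\OO_p^r$. In particular, an idele $z$ defines a line bundle $V(z)$, and we write
$\deg z=\deg V(z)$. The flasque resolution $F^r\to\bigoplus_p F_p^r/g_p\OO_p^r$ of $V(g)$ gives
\begin{equation}\label{coh-eq}
H^0(V(g))=F^r\cap g\OO^r,\qquad H^1(V(g))=\A^r/(F^r+g\OO^r).
\end{equation}

\subsection{Cuspidality and Hecke-boundedness: definitions and results}

Let $G=\GL_2$, with center $Z$, and let $U\sub G$ be the group of matrices $u(x)=1+xE$, where
$E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Throughout, $K\sub G(\OO)$ is an open
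subgroup and $\Sigma$ is any finite set of closed points such that
$K=K_\Sigma\times\prod_{p\notin\Sigma}G(\OO_p)$. Put
$$\Bun(C,K)=G(F)\backslash G(\A)/K.$$
For a line bundle $L$ on $C$, the subset $\Bun^L(C,K)$ is cut out by the condition
$\det V(g)\simeq L$. All functions are $\C$-valued. Functions on $\Bun^L(C,K)$ are extended by zero to
$\Bun(C,K)$, and functions on $\Bun(C,K)$ are also regarded as functions on $G(\A)$.

The Hecke algebra $\HH_K$ acts on functions on $G(\A)/K$ by the linear combinations of the operators
$$T_{g_0}f(g)=\sum_{s\in Kg_0K/K}f(gs),\qquad g_0\in G(\A).$$
For a simple divisor $c$ at $p\notin\Sigma$ with equation $\pi$, we write $T_c$ for the operator given
by $g_0=\diag(\pi^{-1},1)\in G(F_p)$. The {\it constant term} of a function $f$ on $\Bun(C,K)$ is the
function on $U(\A)\backslash G(\A)/K$ defined by
$$\CT f(g)=\int_{\A/F}f(u(x)g)\,dx,$$
where the compact group $\A/F$ has volume $1$. Since left and right translations commute, $\CT$
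commutes with $\HH_K$.

\begin{definition}
Call a subset of $\Bun(C,K)$ {\it bounded} if it lies in $Z(\A)S$ for some finite set $S$. A function
$f$ on $\Bun(C,K)$ is
\begin{enumerate}
\item[(a)] {\it cuspidal} if $\CT f=0$;
\item[(b)] {\it Hecke-bounded} if all functions in $\HH_K f$ are supported on one bounded set;
\item[(c)] {\it weakly Hecke-bounded} (away from $\Sigma$) if all functions $T_{c_1}\cdots T_{c_n}f$,
where $n\ge0$ and the $c_i$ are simple divisors at points outside $\Sigma$, are supported on one
bounded set.
\end{enumerate}
\end{definition}

\begin{thmA}
{\rm (1)} For every line bundle $L$ on $C$, the cuspidal functions on $\Bun^L(C,K)$ are supported on a
common finite set. In particular, they form a finite-dimensional space.

\noindent
{\rm (2)} For a function on $\Bun(C,K)$, conditions {\rm (a)}, {\rm (b)} and {\rm (c)} are equivalent.
\end{thmA}

This contains Theorem C of \cite{BKP}, together with its refinement \cite[Prop.\ 5.9]{BKP}; both are
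stated there for $\gen\ge2$. As in \cite{BKP}, the essential step is the following vanishing statement.

\begin{propB}
There is an integer $N(K)$ with the following property. If $\ov{V(g)}$ has a line subbundle $A$ with
quotient $B$ such that $\deg A-\deg B\ge N(K)$, then $f(g)=0$ for every cuspidal function $f$ on
$\Bun(C,K)$.
\end{propB}

\subsection{The method and its relation to earlier work}

On a reduced curve, Proposition B holds because the integrand in the constant term along the generic
fiber of $A$ is constant. On $C$ this line in $\ov F^2$ has many lifts to $F^2$, and the problem is to
find one for which the integrand is still constant. In \cite[Sec.\ 4.1, 5.1, 5.2]{BKP} this is done by
splitting $\ov V$, representing an extension class by a divisor of controlled degree, bringing $g$ to a
normal form, and evaluating the constant term on the strata of an Iwasawa decomposition indexed by
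effective divisors.

Instead of a line, we look for a nilpotent matrix. The observation is that the relevant nilpotent
endomorphisms of $V$ form an $\OO_C$-{\it submodule} $\PP\sub\End(V)$, which maps onto $\Hom(B,A)$.
The obstruction to lifting a section of $\Hom(B,A)$ to $\PP$ lies in a group whose order stays bounded
as $\deg A-\deg B$ grows, even after a fixed twist. So some nonzero section lifts
(Lemma \ref{nilp-lem}), and the classical argument then applies unchanged, at all levels at once.
None of the four steps listed above is needed.

For the implication (c)$\Rightarrow$(a) we keep the idea of \cite[Prop.\ 5.9]{BKP}, which is to look at
an extremal point in the support of the constant term; compare also \cite[Prop.\ 8.23]{Laf}. The
simplification here is to apply the Hecke operator at a place where this point has trivial component.
Two products of matrices then replace the stratum-by-stratum formulas of \cite[Sec.\ 4.3]{BKP}.

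Section \ref{van-sec} contains the construction of the nilpotent endomorphism and the proof of
Proposition B. In Section \ref{hecke-sec} we recall the necessary reduction theory and prove Theorem A.

\section{Vanishing of cuspidal functions on very unstable bundles}\label{van-sec}

We first prove a statement about vector bundles on $C$, and then translate it into adelic terms.

\subsection{Lifting nilpotent endomorphisms}

\begin{lemma}\label{nilp-lem}
For every line bundle $M$ on $C$, trivialized at the generic point, there is an integer $N_M$ with the
following property. Let $V$ be a rank $2$ bundle on $C$, and let $A\sub\ov V$ be a line subbundle with
quotient $B$ such that $\deg A-\deg B\ge N_M$. Then some $X\in H^0(\End(V)\ot M)$ has matrix $E$ in a
suitable $F$-basis of the generic stalk of $V$.
\end{lemma}

\begin{proof}
{\bf Step 1. The sheaf $\PP$.}
Let $\fb\sub\End(\ov V)$ be the bundle of traceless endomorphisms preserving $A$, and put
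$\fu=\Hom(B,A)$. The action on $A$ gives an exact sequence
\begin{equation}\label{b-eq}
0\to\fu\to\fb\to\OO_{\ov C}\to0.
\end{equation}
By \eqref{red-eq} for $\End(V)$, we may view $\NN\ot\fb$ as a subsheaf of $\End(V)$. Call a local basis
$(e_1,e_2)$ of $V$ {\it adapted} if $\ov e_1$ generates $A$. In such a basis put
$$\PP=\OO_C\cdot E+\NN\ot\fb=
\left\{\begin{pmatrix}a&b\\0&-a\end{pmatrix}\ :\ a\in\NN,\ b\in\OO_C\right\}.$$
This does not depend on the adapted basis. Indeed, $\NN\ot\fb$ does not, and two adapted bases differ by
a matrix $r=\left(\begin{smallmatrix}\alpha&*\\ \nu&*\end{smallmatrix}\right)$ with $\nu\in\NN$, for
which
$$rEr^{-1}=\frac1{\det r}\begin{pmatrix}-\alpha\nu&\alpha^2\\-\nu^2&\alpha\nu\end{pmatrix}\in\PP,$$
because $\nu^2=0$. We obtain a subsheaf $\PP\sub\End(V)$ on all of $C$, and reduction gives an exact
sequence
$$0\to\NN\ot\fb\to\PP\to\fu\to0.$$

\noindent
{\bf Step 2. A section with nonzero reduction.}
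Tensoring with $M$ and taking cohomology, we get an exact sequence of finite abelian groups
\begin{equation}\label{long-eq}
H^0(\PP\ot M)\to H^0(\fu\ot\ov M)\to H^1(\NN\ot\fb\ot\ov M).
\end{equation}
By Riemann--Roch there is an integer $N_M$, depending only on $C$ and $M$, such that
\begin{equation}\label{RR-eq}
H^1(\NN\ot\fu\ot\ov M)=0\quad\text{and}\quad h^0(\fu\ot\ov M)>h^1(\NN\ot\ov M)
\end{equation}
whenever $\deg\fu=\deg A-\deg B\ge N_M$. By the first condition and \eqref{b-eq}, the last group in
\eqref{long-eq} is isomorphic to $H^1(\NN\ot\ov M)$. By the second, it has fewer elements than the
middle group. Hence there is $X\in H^0(\PP\ot M)$ with $\ov X\ne0$.

In an adapted basis at the generic point, $X=\left(\begin{smallmatrix}a&b\\0&-a\end{smallmatrix}\right)$
with $\ov a=0$ and $\ov b\neq0$. Thus $X^2=a^2\cdot 1=0$, and $b$ is a unit of $F$. So $(Xe_2,e_2)$ is a
basis in which $X$ has matrix $E$.
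\end{proof}

\subsection{Proof of Proposition B}

Since $K$ is open, there is an idele $z_0\in\OO$ such that $K$ contains
$G(\OO)\cap(1+z_0\Mat_2(\OO))$. Choose an idele $z$ of degree so large that $\ov{V(z)}$ and
$\NN\ot\ov{V(z)}$ have vanishing $H^1$. By \eqref{red-eq} and \eqref{coh-eq},
$$\A=F+z\OO.$$
Put $M=V(z_0z^{-1})$ and $N(K)=N_M$.

Let $g$ be as in the proposition. By Lemma \ref{nilp-lem} and \eqref{coh-eq}, there is a matrix
$X=\gamma^{-1}E\gamma$, with $\gamma\in G(F)$, such that $g^{-1}Xg\in z_0z^{-1}\Mat_2(\OO)$. Replacing
$g$ by $\gamma g$, which does not change $f(g)$, we may assume that
$$g^{-1}Eg\in z_0z^{-1}\Mat_2(\OO).$$
Write an arbitrary $x\in\A$ as $x'+x''$, with $x'\in F$ and $x''\in z\OO$. The matrix $x''g^{-1}Eg$ has
square zero and lies in $z_0\Mat_2(\OO)$. Therefore
$$u(x)g=u(x')\cdot g\cdot(1+x''g^{-1}Eg)\in G(F)gK.$$
So $f(u(x)g)=f(g)$ for all $x$, and $f(g)=\CT f(g)=0$. \qed

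\begin{remark}
Although we do not need it, the proof gives an explicit constant. For $K=G(\OO)$, $\gen\ge1$ and
$\ell=\deg\NN$, one can take
$$N(K)=\max(4\gen-1,\ 6\gen-3-\ell),$$
which is smaller than the value $\max(2\gen+2+|\ell|,\,6\gen-1-\ell)$ of \cite[Prop.\ 5.4]{BKP}.
Indeed, take $z_0=1$ and $\deg z=2\gen-1$ (a curve over a finite field has divisors of every degree).
Then \eqref{RR-eq} holds for $\deg\fu\ge N(K)$, since
$$\deg(\NN\ot\fu\ot\ov M)>2\gen-2,\qquad
h^0(\fu\ot\ov M)\ge\deg\fu+2-3\gen>\max(\gen,3\gen-2-\ell),$$
and the last maximum bounds $h^1(\NN\ot\ov M)$. With $g$ normalized as above, it remains to see that
$\A=F+\Lambda$, where $\Lambda=\{x\in\A: xg^{-1}Eg\in\Mat_2(\OO)\}$. This holds modulo the nilradical of
$\A$, because $\Lambda\supset z\OO$ and $H^1(\ov{V(z)})=0$. The nilpotent elements of $\Lambda$ form the
adelic lattice of $\NN\ot\fu$, and $H^1(\NN\ot\fu)=0$, so $F+\Lambda$ contains the nilradical as well.
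\end{remark}

\section{Finite-dimensionality and Hecke-boundedness}\label{hecke-sec}

In this section we express boundedness through a height function on $G(\A)$, and show that a suitable
operator $T_c$ raises the height of a nonzero constant term.

\subsection{The height function and reduction theory}

For $g\in G(\A)$, let $A_g\sub\ov{V(g)}$ be the line subbundle whose generic fiber is the first
coordinate axis of $\ov F^2$. Define the {\it height} of $g$ by
$$\de(g)=\deg A_g-\deg\bigl(\ov{V(g)}/A_g\bigr).$$
Let $\fm_p$ be the maximal ideal of $\ov\OO_p$. If the lattice $\ov g_p\ov\OO_p^2$ meets the first axis
in $\fm_p^{i_p}$ and projects onto $\fm_p^{j_p}$ in the second coordinate, then
\begin{equation}\label{height-eq}
\de(g)=\sum_p(j_p-i_p)\deg p.
\end{equation}
Hence $\de$ is left invariant under $Z(\A)U(\A)$ and right invariant under $G(\OO)$. Since $G(F)$ acts
transitively on the lines in $\ov F^2$, the values of $\de$ on $G(F)gK$ are exactly the numbers
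$2\deg A-\deg V(g)$, where $A$ runs over the line subbundles of $\ov{V(g)}$.

Let $\Bun_{<N}\sub\Bun(C,K)$ be the set of double cosets on which $\de<N$ everywhere. It is stable under
$Z(\A)$. The following facts are standard (cf.\ \cite[Lemmas 4.10, 5.8]{BKP}).

\begin{lemma}\label{red-lem}
{\rm (i)} For any $N$ and $d$, only finitely many elements of $\Bun_{<N}$ have $\deg V(g)=d$.

\noindent
{\rm (ii)} A subset of $\Bun(C,K)$ is bounded if and only if it lies in some $\Bun_{<N}$.
\end{lemma}

\begin{proof}
(i) Fix a line bundle $Q$ on $\ov C$ with $d-2\deg Q>2\gen-2$. By Riemann--Roch there is a nonzero map
$Q\to\ov{V(g)}$. The saturation $A$ of its image satisfies $\deg Q\le\deg A<(N+d)/2$. As $k$ is finite,
this leaves finitely many possibilities for $A$, for the quotient and for the extension class, hence for
$\ov{V(g)}$.

The maps $G(F)\to G(\ov F)$ and $G(\OO)\to G(\ov\OO)$ are surjective. So every class in
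$G(F)\backslash G(\A)/G(\OO)$ with the same reduction as $g$ has a representative $(1+Y)g$ with
$\ov Y=0$. This class depends only on the image of $Y$ in the finite group
$H^1(\NN\ot\End(\ov{V(g)}))$. Finally, $G(\OO)/K$ is finite.

\noindent
(ii) A line subbundle $A\sub\ov V$ satisfies $\deg A+1-\gen\le h^0(\ov V)$. Thus every finite set, and
hence every bounded set, lies in some $\Bun_{<N}$. Conversely, a central idele of degree $e>0$ shifts
$\deg V(g)$ by $2e$. So $\Bun_{<N}=Z(\A)S$, where $S\sub\Bun_{<N}$ is given by $0\le\deg V(g)<2e$ and is
finite by (i).
\end{proof}

\subsection{Hecke operators raise the height}

\begin{lemma}\label{raise-lem}
Let $\varphi$ be a function on $U(\A)\backslash G(\A)/K$, and let $g$ be a point of maximal height in
its support. Then there are a simple divisor $c$ at a point outside $\Sigma$ and an element
$g'\in G(\A)$ such that $T_c\varphi(g')\ne0$ and $\de(g')>\de(g)$.
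\end{lemma}

\begin{proof}
Choose $p\notin\Sigma$ with $g_p\in G(\OO_p)$. Since $G(\OO_p)\sub K$, we may assume that $g_p=1$. Let
$c$ be a simple divisor at $p$ with equation $\pi$, and put $t=\diag(1,\pi)\in G(F_p)$ and $g'=gt$. By
\eqref{height-eq}, $\de(g')=\de(g)+\deg p$.

The cosets $sK$ in the definition of $T_c$ correspond to the lattices
$s\OO_p^2=\OO_p^2+\pi^{-1}v\OO_p$, where $v$ represents a point of $\mathbb P^1(R)$ and
$R=\OO_p/(\pi)$. The ring $R$ is finite and local. So these points are $(a:1)$ with $a\in R$, and
$(1:b)$ with $b$ in the maximal ideal of $R$. Lift $a$ and $b$ to $\OO_p$, in such a way that
$\ov b=0$. The corresponding cosets are represented by
$s_a=\left(\begin{smallmatrix}1&a\pi^{-1}\\0&\pi^{-1}\end{smallmatrix}\right)$ and
$s'_b=\left(\begin{smallmatrix}\pi^{-1}&0\\b\pi^{-1}&1\end{smallmatrix}\right)$, and
$$ts_a=\begin{pmatrix}1&a\pi^{-1}\\0&1\end{pmatrix},\qquad
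ts'_b=\begin{pmatrix}\pi^{-1}&0\\b&\pi\end{pmatrix}.$$
As $g_p=1$, the first equality gives $g's_a\in U(\A)g$, so $\varphi(g's_a)=\varphi(g)$. The second gives
$\de(g's'_b)=\de(g)+2\deg p$, so $\varphi(g's'_b)=0$ by maximality. Therefore
$T_c\varphi(g')=|R|\,\varphi(g)\ne0$.
\end{proof}

\subsection{Proof of Theorem A}

By Proposition B, every cuspidal function is supported on $\Bun_{<N(K)}$. Part (1) now follows from
Lemma \ref{red-lem}(i) with $d=\deg L$. We turn to part (2).

\noindent
(a)$\Rightarrow$(b). If $f$ is cuspidal, then so is every element of $\HH_Kf$, since $\CT$ commutes with
$\HH_K$. All these functions are supported on $\Bun_{<N(K)}$, which is bounded by
Lemma \ref{red-lem}(ii).

\noindent
(b)$\Rightarrow$(c). The functions $T_{c_1}\cdots T_{c_n}f$ belong to $\HH_Kf$.

\noindent
(c)$\Rightarrow$(a). Let $W$ be the set of functions $T_{c_1}\cdots T_{c_n}f$ in (c). By
Lemma \ref{red-lem}(ii), there is an $N$ such that every $w\in W$ vanishes wherever $\de\ge N$. The same
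is true of $\CT w$, because $\de$ is left $U(\A)$-invariant. Suppose that $\CT f\ne0$. Among the pairs
$(w,g)\in W\times G(\A)$ with $\CT w(g)\neq0$, choose one for which the integer $\de(g)$ is maximal.
Lemma \ref{raise-lem}, applied to $\varphi=\CT w$, gives $c$ and $g'$ with
$$\CT(T_cw)(g')=T_c\varphi(g')\ne0\quad\text{and}\quad\de(g')>\de(g).$$
Since $T_cw\in W$, this contradicts the choice of $(w,g)$. \qed

\end{document}
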